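\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NC}{\mathbf{NC}}
\newcommand{\rH}{\mathsf{H}}
\newcommand{\rV}{\mathsf{V}}

\begin{document}

\title[The Diameter of the Grassmann Associahedron]{The Diameter of the Grassmann Associahedron: Noncrossing Collections, Grid Shapes and Short Encodings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine, up to an absolute constant factor, the diameter of the Grassmann associahedron. This simple polytope has dimension $(k-1)(n-k-1)$; its vertices are the maximal noncrossing collections of $k$-element subsets of $\{1,\ldots,n\}$, and for $k=2$ it is the usual associahedron. The question of its diameter goes back to Santos, Stump and Welker.

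We prove that for $2\le k\le n/2$ the diameter lies between $\frac1{14}\,k(n-k)\log_2k$ and $3\,k(n-k)\log_2k$. The upper bound replaces the Hirsch bound, which is exponential in $k$. The lower bound shows that the diameter, unlike that of the associahedron, is not linear in the dimension.

Both arguments apply to the non-kissing complex of an arbitrary shape in the square grid. As an application, we show that for every Young diagram the diameter of the grid associahedron is comparable to the logarithm of its number of vertices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1988, Sleator, Tarjan and Thurston \cite{STT88} proved that for large $n$ the flip graph on triangulations of a convex $n$-gon has diameter $2n-10$. Pournin \cite{Pournin} later extended this to all $n>12$. The flip graph is the graph of the associahedron, and the same problem has since been studied for many relatives of that polytope, among them the associahedra of finite type cluster algebras \cite{CP} and graph associahedra \cite{CPV}.

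A diagonal of the $n$-gon is a $2$-element subset of $[n]=\{1,\ldots,n\}$. Petersen, Pylyavskyy and Speyer \cite{PPS} extended the noncrossing relation to subsets of any size $k$, in order to construct a standard monomial theory for the Grassmannian. Santos, Stump and Welker \cite{SSW} showed that the resulting complex $\NC_{k,n}$ is dual to a simple polytope, which they named the \emph{Grassmann associahedron}. The same complex has appeared in lattice theory \cite{McC}, in the representation theory of gentle algebras \cite{PPP}, and in the study of generalized scattering amplitudes \cite{Early}. The purpose of this work is to find the order of magnitude of its diameter for all $k$ and $n$.

\subsection{Background and Summary of Results}

Two $k$-element subsets $I=\{i_1<\cdots<i_k\}$ and $J=\{j_1<\cdots<j_k\}$ of $[n]$ \emph{cross} if, possibly after exchanging $I$ and $J$, there are indices $a<b$ with
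\[
i_a<j_a<i_b<j_b\qquad\text{and}\qquad i_\ell=j_\ell\ \text{ for all } a<\ell<b .
\]
The $n$ cyclic intervals cross nothing. The faces of $\NC_{k,n}$ are the pairwise noncrossing collections of the remaining subsets. Every facet has $(k-1)(n-k-1)$ members, and each member can be \emph{flipped}, that is, exchanged for a unique other subset. The facets and flips are the vertices and edges of the Grassmann associahedron. Denote its diameter by $\delta_{k,n}$. Complementation gives $\delta_{k,n}=\delta_{n-k,n}$, so we may assume $k\le n/2$.

For $k=2$ a linear upper bound is easy, because every triangulation is within $n-3$ flips of a fan. In discussing the diameter for general $k$, the authors of \cite{SSW} point out that this argument breaks down: already in $\NC_{3,6}$, no facet is within $(k-1)(n-k-1)=4$ flips of all the others. Since $\NC_{k,n}$ is a flag sphere, the theorem of Adiprasito and Benedetti \cite{AB} gives the Hirsch bound
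\[
\delta_{k,n}\le\binom nk-k(n-k)-1 .
\]
We know of no better general upper bound in the literature, and of no lower bound that is superlinear in the dimension.

Our main result is the following. All logarithms are to base $2$.

\begin{thm}\label{thm:main}
For all $2\le k\le n/2$ we have
\[
\frac1{14}\,k(n-k)\log k\ \le\ \delta_{k,n}\ \le\ 3\,k(n-k)\log k .
\]
\end{thm}

We work with McConville's model \cite{McC}, in which subsets become lattice paths. It attaches a flip graph $G(\lambda)$ to any \emph{shape}, by which we mean a finite set $\lambda\subset\mathbb Z^2$; see Section \ref{sec:notation}. The Grassmann associahedron comes from the $(k-1)\times(n-k-1)$ rectangle. Denote by $\delta(\lambda)$ the diameter of $G(\lambda)$ and by $\Phi(\lambda)$ its number of vertices.

\begin{thm}\label{thm:shapes}
Let $\lambda$ be a shape with $N$ points lying in $h$ rows.
\begin{enumerate}
\item We have $N\le\delta(\lambda)\le4N\lceil\log(h+1)\rceil$.
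\item Every ball of radius $d$ in $G(\lambda)$ has at most $2^{N+7d}$ vertices. In particular, $\log\Phi(\lambda)\le8\,\delta(\lambda)$.
\end{enumerate}
\end{thm}

For Young diagrams the counting bound in (2) is sharp up to a constant factor.

\begin{thm}\label{thm:young}
Let $\lambda=\{(i,j): i\ge1,\ 1\le j\le\lambda_i\}$ be the diagram of a nonempty partition $\lambda_1\ge\lambda_2\ge\cdots$. Then the ratio of any two of the numbers
\[
\delta(\lambda),\qquad \log\Phi(\lambda),\qquad W(\lambda)=\sum_{(i,j)\in\lambda}\bigl(1+\log\min(i,j)\bigr)
\]
is bounded by an absolute constant.
\end{thm}

Maximal weakly separated collections are among the facets of $\NC_{k,n}$, and square moves are among the flips \cite{PPS,OPS,SSW}. Balitskiy and Wellman \cite{BW} found two such collections for $n=2k$ which are at least $k(k-1)^2/2$ square moves apart; see also \cite[Section 2]{GPW}. By Theorem \ref{thm:main}, the same two collections are joined by at most $3k^2\log k$ flips if the intermediate collections are only required to be noncrossing.

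\subsection{Structure of the rest of the paper}
\begin{itemize}
\item Section \ref{sec:flips} describes a single flip in terms of four edges of the grid.
\item Section \ref{sec:gluing} cuts a facet along a row into an upper facet, a lower facet and a list of shuffles.
\item Section \ref{sec:upper} contains the main new step: all of these shuffles can be removed with a linear number of flips. The upper bounds follow by recursion.
\item Section \ref{sec:lower} proves the lower bounds and completes the proofs of Theorems \ref{thm:main} and \ref{thm:shapes}.
\item Section \ref{sec:young} proves Theorem \ref{thm:young} and poses two questions.
\end{itemize}

\subsection{Notation and Key Definitions}\label{sec:notation}

The point $(i,j)\in\mathbb Z^2$ lies in row $i$ and column $j$, with rows numbered downwards. The grid has \emph{horizontal} edges $(i,j)\to(i,j+1)$ and \emph{vertical} edges $(i,j)\to(i+1,j)$. An \emph{edge of $\lambda$} is an edge with at least one endpoint in $\lambda$.

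\begin{defn}
A \emph{path of $\lambda$} is a directed path with at least two edges, whose first and last points lie outside $\lambda$ and whose other points lie in $\lambda$. It is \emph{straight} if its edges are all horizontal or all vertical, and \emph{bent} otherwise.

Two paths \emph{kiss} along a common subpath $\sigma$ with points in $\lambda$, possibly a single point, if one of them enters $\sigma$ horizontally and leaves it vertically, while the other enters vertically and leaves horizontally. A \emph{facet} of $\lambda$ is a maximal collection of pairwise non-kissing paths. The graph $G(\lambda)$ has the facets as vertices, two of them being adjacent when they differ in exactly one path.
\end{defn}

Thus our shapes record only the points that are called interior in \cite{McC}. The empty shape has a single facet. Straight paths kiss nothing, so they belong to every facet. Let $s(\lambda)$ be their number. Each edge of $\lambda$ lies on one straight path and each point lies on two, so $\lambda$ has $2|\lambda|+s(\lambda)$ edges.

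Suppose that a path $x$ passes through $v\in\lambda$. We write $x=(p,q)$ \emph{at $v$}, where $p$ and $q$ are the words in the letters $\rH,\rV$ that record the steps of $x$ read backwards from $v$ and forwards from $v$, respectively. No backward word at $v$ is a proper initial part of another, and likewise for forward words. So both kinds of word are totally ordered lexicographically, with $\rH<\rV$. We compare paths at $v$ by the product order:
\[
(p,q)\le(p',q')\iff p\le p'\ \text{ and }\ q\le q' .
\]
It is immediate from the definitions that
\begin{equation}\label{eq:kiss}
\text{$x$ and $y$ kiss along a subpath containing $v$}\iff\text{$x$ and $y$ are incomparable at $v$.}
\end{equation}
Two paths through a common edge compare in the same way at each of its endpoints in $\lambda$. Hence the set $F_g$ of paths of a facet $F$ that contain an edge $g$ is totally ordered. The straight path through $g$ is the least element of $F_g$ if $g$ is horizontal, and the greatest element if $g$ is vertical.

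\begin{prop}[\cite{DKK,McC}]\label{prop:pure}
Every facet $F$ of $\lambda$ contains exactly $|\lambda|$ bent paths. For each bent $x\in F$ there is a unique path $x'\ne x$ such that $(F\setminus\{x\})\cup\{x'\}$ is a facet.
\end{prop}

We call $x'$ the \emph{flip} of $x$ in $F$. For the shapes of \cite{McC}, Proposition \ref{prop:pure} follows from Theorem 3.2 there. In general it is a case of the theorem of Danilov, Karzanov and Koshevoy \cite{DKK} that the maximal collections of pairwise coherent routes in a framed acyclic graph triangulate its flow polytope. Indeed, attach the edges entering $\lambda$ to one source and the edges leaving $\lambda$ to one sink, and frame each point by $\rH<\rV$. By \eqref{eq:kiss}, coherent means non-kissing. The flow polytope has dimension $|\lambda|+s(\lambda)-1$. For bent $x$, the simplex $F\setminus\{x\}$ is not in its boundary, since the straight paths use every edge.

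Finally, put $R_{k,m}=[k-1]\times[m-1]$, and let $m=n-k$. A subset $I$ determines the lattice path from $(0,0)$ to $(k,m)$ whose vertical steps occur at the positions in $I$. Under this correspondence, the subsets that are not cyclic intervals become the bent paths of $R_{k,m}$, and crossing becomes kissing \cite{PPS,McC}. Therefore $\delta_{k,n}=\delta(R_{k,n-k})$. Moreover, $\Phi(R_{k,m})$ is the number of standard Young tableaux of shape $k\times m$ \cite{PPS,SSW}.

\subsection{Motivation}

The upper bound is modeled on merge sort. Cut the grid along a row. A facet then consists of a facet above the cut, a facet below it, and, at each vertical edge across the cut, a shuffle of $p$ upper steps with $q$ lower steps. Sorting this shuffle by adjacent transpositions can cost $pq$ flips, which is too many. Instead we dismantle it one step at a time. In the grid, a displaced upper path always moves to the right and a displaced lower path always moves to the left. The two sequences of moves therefore never interact, and the upper ones can afterwards be undone on their own. This costs only $2p+q$ flips.

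The lower bound uses the method of short encodings of Sleator, Tarjan and Thurston \cite{STT92}. Each flip commutes with all but at most six of the other flips available at a facet, so balls in $G(\lambda)$ grow at most exponentially at a uniform rate. The rectangle has too many facets to fit in a small ball.

\section{Flips and Marked Edges}\label{sec:flips}

In this section we describe the flip of a path. The description is essentially that of \cite[Theorem 3.2]{McC}; see also \cite{SSW,PPP}. We include a proof of the exact form that we need.

\begin{defn}
For a facet $F$ and an edge $g$ of $\lambda$, the \emph{mark} of $g$ is the path
\[
M_F(g)=\begin{cases}\max F_g&\text{if $g$ is horizontal,}\\ \min F_g&\text{if $g$ is vertical.}\end{cases}
\]
\end{defn}

Note that $M_F(g)$ is bent whenever $|F_g|\ge2$.

\begin{lem}\label{lem:exchange}
Let $x$ be a bent path in a facet $F$, with flip $x'$. Then $x$ and $x'$ kiss along exactly one subpath $\sigma$. Let $e,e'$ be the edges by which $x,x'$ enter $\sigma$, and let $f,f'$ be the edges by which they leave it.
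\begin{enumerate}
\item The path $x'$ agrees with $M_F(e')$ before $\sigma$, and with $M_F(f')$ after $\sigma$.
\item We have $M_F(g)=x$ if and only if $g\in\{e,f\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By maximality of $F$, the paths $x$ and $x'$ kiss. Let $\sigma$ be the last subpath along which they do. Transposing the grid reverses all orders and preserves marks, so we may assume that $x$ enters $\sigma$ horizontally. At a point $v\in\sigma$ we then have $x=(p,q)$ and $x'=(p',q')$, with $p<p'$ and $q>q'$. Put
\[
\mu=(p,q'),\qquad\nu=(p',q).
\]
These paths do not depend on the choice of $v\in\sigma$, and $\mu<x<\nu$ at $v$.

Let $z\in F\setminus\{x\}$, so that $z$ kisses neither $x$ nor $x'$. If $z$ passes through $v$, then it is comparable at $v$ with the two incomparable paths $x,x'$. It therefore lies below both or above both, which means that
\begin{equation}\label{eq:dichotomy}
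z\le\mu\qquad\text{or}\qquad z\ge\nu\qquad\text{at }v .
\end{equation}
So $z$ does not kiss $\mu$ or $\nu$ along a subpath containing $v$. A kiss along a subpath before $v$, or after $v$, would be a kiss of $z$ with $x$ or with $x'$. Thus $z$ kisses neither $\mu$ nor $\nu$.

A kiss of $\mu$ with $x$ would be a kiss of $x'$ with $x$ after $\sigma$, and there is none. Hence $\mu\in F\setminus\{x\}$. It follows that $\mu$ does not kiss $x'$, so $x$ does not kiss $x'$ before $\sigma$. This proves that $\sigma$ is unique. It also shows that $\nu$ does not kiss $x$, so $\nu\in F$.

Take $v$ to be the first point of $\sigma$, and let $z\in F\setminus\{x\}$. If $z$ contains the horizontal edge $e$, then the second alternative in \eqref{eq:dichotomy} is impossible, so $z\le\mu<x$. If $z$ contains the vertical edge $e'$, then the first is impossible, so $z\ge\nu$. Hence $M_F(e)=x$ and $M_F(e')=\nu$. In the same way, taking $v$ to be the last point of $\sigma$ gives $M_F(f)=x$ and $M_F(f')=\mu$. This proves (1) and one direction of (2).

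For the other direction we count. We have found two edges marked by each of the $|\lambda|$ bent paths in $F$, and there are $2|\lambda|+s(\lambda)$ edges in all. So it suffices to show that each straight path is the mark of at least one edge.

Suppose that a straight path with edges $g_0,\ldots,g_\ell$, say vertical, marks none of them. Then every $g_i$ lies on a bent path of $F$. Among the bent paths of $F$ that contain $g_0$, choose $y$ containing the longest initial run $g_0,\ldots,g_{i-1}$. Then $i\le\ell$, and $y$ leaves the column horizontally at the upper end of $g_i$. Let $z\in F$ be a bent path containing $g_i$. By the choice of $y$, the path $z$ does not contain all of $g_0,\ldots,g_{i-1}$. So $z$ enters its common subpath with $y$ above $g_i$ horizontally, and leaves it vertically. Thus $y$ and $z$ kiss, a contradiction.
\end{proof}

\section{Cutting Along a Row: Gates and Shuffles}\label{sec:gluing}

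In this section we reconstruct a facet from its two halves. Decompositions of this kind are standard for flow polytopes, see \cite{DKK,MMS}, and Early \cite[Section 4]{Early} builds the noncrossing fan inductively by splitting off the last row. We need the description for an arbitrary row.

Fix an integer $r$. Let $\lambda_{<}$, $\lambda_{\ge}$ and $\lambda_{>}$ be the parts of $\lambda$ in the rows $<r$, $\ge r$ and $>r$, respectively. The \emph{gates} $c_1,\ldots,c_t$ are the vertical edges whose lower end is a point of $\lambda$ in row $r$, numbered from left to right. A gate is \emph{inner} if its upper end also lies in $\lambda$.

Let $A$ be a facet of $\lambda_<$ and let $B$ be a facet of $\lambda_\ge$. Define totally ordered sets
\[
A_j=A_{c_j},\qquad B_j=B_{c_j}.
\]
The paths in $A_j$ end with $c_j$ and the paths in $B_j$ begin with $c_j$. If $c_j$ is not inner, we let $A_j$ be the one-element set $\{c_j\}$. For $a\in A_j$ and $b\in B_j$, write $a*b$ for the path of $\lambda$ obtained by gluing $a$ and $b$ along $c_j$. A path of $\lambda$ that contains no gate is a path of $\lambda_<$ or of $\lambda_\ge$, and every other path of $\lambda$ is glued from an upper part and a lower part.

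\begin{defn}
Given maximal chains $C_j\subseteq A_j\times B_j$ for $j=1,\ldots,t$, define
\[
F(A,B,C)=\{x\in A\cup B: x\text{ contains no gate}\}\ \cup\ \bigcup_{j=1}^t\{a*b:(a,b)\in C_j\}.
\]
\end{defn}

The chains $C_j$ are the shuffles mentioned in the Introduction.

\begin{lem}\label{lem:gluing}
The map $(A,B,C)\mapsto F(A,B,C)$ is a bijection onto the set of facets of $\lambda$.
\end{lem}

\begin{proof}
A subpath along which two paths of $\lambda$ kiss lies in $\lambda_<$, or lies in $\lambda_\ge$, or contains an inner gate. By \eqref{eq:kiss}, two paths therefore kiss if and only if their upper parts kiss, or their lower parts kiss, or they pass through the same gate and are incomparable in the product order there. So each $F(A,B,C)$ is non-kissing. Conversely, given a non-kissing collection, extend its upper parts to a facet $A$, its lower parts to a facet $B$, and its chains to maximal chains. This shows that it is contained in some $F(A,B,C)$.

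Let $t_0$ be the number of inner gates. Since $|C_j|=|A_j|+|B_j|-1$, we have
\[
|F(A,B,C)|=|A|+|B|-t_0=|\lambda|+s(\lambda_<)+s(\lambda_\ge)-t_0=|\lambda|+s(\lambda).
\]
So $F(A,B,C)$ is a facet by Proposition \ref{prop:pure}. It determines $A$, $B$ and $C$.
\end{proof}

\begin{defn}
The facet $F(A,B,C)$ is \emph{split} if $|B_j|=1$ for all $j$, that is, if no bent path of $B$ contains a gate.
\end{defn}

\begin{lem}\label{lem:split}
There is a bijection from the pairs $(A,E)$, with $A$ a facet of $\lambda_<$ and $E$ a facet of $\lambda_>$, onto the split facets of $\lambda$. A flip in $A$ or in $E$ changes the corresponding split facet by one flip.
\end{lem}

\begin{proof}
For a point $v\in\lambda$ in row $r$, let $h_v$ be the path that runs horizontally to $v$, turns there, and then runs vertically. For a bent path $y$ of $\lambda_>$, define a path $\hat y$ of $\lambda_\ge$ as follows. If the first point of $y$ lies outside $\lambda$, then $\hat y=y$. Otherwise that point lies in row $r$, and $\hat y$ runs horizontally to it and then follows $y$. The bent paths of $\lambda_\ge$ that contain no gate are exactly the paths $h_v$ and $\hat y$.

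If two of these paths share a point of $\lambda$ in row $r$, then they coincide before that point. So they can kiss only inside $\lambda_>$. It follows that $h_v$ kisses none of them, and that $\hat y$ and $\hat z$ kiss exactly when $y$ and $z$ do.

For a facet $E$ of $\lambda_>$, let $B(E)$ consist of the straight paths of $\lambda_\ge$, all the $h_v$, and the $\hat y$ for bent $y\in E$. It is non-kissing and has $|\lambda_\ge|$ bent paths, so it is a facet. Every facet of $\lambda_\ge$ in which no bent path contains a gate is contained in, and hence equal to, a unique $B(E)$. For such a facet the chains are forced to be $C_j=A_j\times B_j$. The required bijection is $(A,E)\mapsto F(A,B(E),C)$. Changing one path of $A$ or of $E$ changes one path of the image.
\end{proof}

\section{Unmerging: The Upper Bound}\label{sec:upper}

In this section we show that every facet is close to a split one. We keep the notation of Section \ref{sec:gluing}. The first lemma says in which direction a path moves when it is flipped out of a gate.

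\begin{lem}\label{lem:direction}
Let $A$ be a facet of $\lambda_<$ and let $B$ be a facet of $\lambda_\ge$.
\begin{enumerate}
\item If $|A_j|\ge2$, then $\min A_j$ is bent, and its flip in $A$ contains none of the gates $c_1,\ldots,c_j$.
\item If $|B_j|\ge2$ and $|B_i|=1$ for all $i<j$, then $\min B_j$ is bent, and its flip in $B$ contains no gate.
\end{enumerate}
\end{lem}

\begin{proof}
The path $a=\min A_j=M_A(c_j)$ is bent. Apply Lemma \ref{lem:exchange} to $a$ in the shape $\lambda_<$. By part (2) of that lemma, $c_j$ is one of $e,f$. Its lower end is outside $\lambda_<$, so $c_j=f$. The flip of $a$ thus leaves the upper end of $c_j$ horizontally, and if it ends with a gate then that gate is to the right of $c_j$.

Likewise, $b=\min B_j=M_B(c_j)$ is bent, and this time $c_j=e$. The flip $b'$ enters the lower end of $c_j$ by the horizontal edge $e'$, and up to that point it agrees with $M_B(e')$. If $b'$ began with a gate $c_i$, then $i<j$, and $M_B(e')$ would be a bent path in $B_i$. This contradicts $|B_i|=1$.
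\end{proof}

The next lemma clears one gate of the lower facet and leaves the upper facet as it was.

\begin{lem}\label{lem:unmerge}
Let $F=F(A,B,C)$, and suppose that $|B_i|=1$ for all $i<j$. Then there is a facet $F^*=F(A,B^*,C^*)$ with $|B^*_j|=1$ and $B^*_i=B_i$ for all $i\ne j$, whose distance from $F$ is at most
\[
2(|A_j|-1)+(|B_j|-1).
\]
\end{lem}

\begin{proof}
Write $A_j=\{a_0<\cdots<a_p\}$ and $B_j=\{b_0<\cdots<b_q\}$. Put $A^0=A$, and for $0\le u<p$ let $A^{u+1}$ be obtained from $A^u$ by flipping $a_u$. Similarly, put $B^0=B$, and for $0\le w<q$ let $B^{w+1}$ be obtained from $B^w$ by flipping $b_w$. By Lemma \ref{lem:direction} and induction,
\[
A^u_j=\{a_u,\ldots,a_p\},\qquad B^w_j=\{b_w,\ldots,b_q\},
\]
while for $i\ne j$ we have
\[
A^u_i\subseteq A^{u+1}_i,\qquad B^w_i=B_i .
\]
For each $i\neq j$ we may therefore choose maximal chains $C^u_i\subseteq A^u_i\times B_i$ with
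\[
C_i=C^0_i\subseteq C^1_i\subseteq\cdots\subseteq C^p_i .
\]
These chains do not depend on $w$.

For a maximal chain $D\subseteq A^u_j\times B^w_j$, let $[u,w,D]$ be the facet given by Lemma \ref{lem:gluing} from $A^u$ and $B^w$, with the chain $D$ at $c_j$ and the chains $C^u_i$ at the other gates. Suppose that $|D|\ge2$. Let $D'$ be obtained from $D$ by deleting its least element $(a_u,b_w)$. The least element of $D'$ is $(a_{u'},b_{w'})$, where $(u',w')$ is either $(u+1,w)$ or $(u,w+1)$, and $D'$ is a maximal chain in $A^{u'}_j\times B^{w'}_j$. Every path of $[u,w,D]$ other than $a_u*b_w$ belongs to $[u',w',D']$. So these two facets are adjacent.

Repeating this step, we see that any $[u,w,D]$ is joined by $(p-u)+(q-w)$ flips to the one facet
\[
Z=[p,q,\{(a_p,b_q)\}].
\]
Now $F=[0,0,C_j]$ is within $p+q$ flips of $Z$, and $F^*=[0,q,A_j\times\{b_q\}]$ is within $p$ flips of $Z$. The facet $F^*$ has the required properties.
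\end{proof}

\begin{prop}\label{prop:recursion}
Every facet of $\lambda$ is within $2|\lambda_<|+|\lambda_\ge|$ flips of a split facet. Consequently,
\begin{align}
\delta(\lambda)&\le4|\lambda_<|+2|\lambda_\ge|+\delta(\lambda_<)+\delta(\lambda_>),\label{eq:recursion}\\
\Phi(\lambda)&\ge\Phi(\lambda_<)\,\Phi(\lambda_>).\label{eq:product}
\end{align}
The same statements hold with a column in place of a row.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:unmerge} for $j=1,\ldots,t$ in turn. The upper facet $A$ is the same after each step, and $B_j$ does not change before step $j$. The result is a split facet, and the number of flips used is at most
\[
2\sum_j(|A_j|-1)+\sum_j(|B_j|-1).
\]
The first sum counts the bent paths of $A$ that contain a gate, so it is at most $|\lambda_<|$. The second is at most $|\lambda_\ge|$ for the same reason. Both inequalities now follow from Lemma \ref{lem:split}. For columns, transpose the grid.
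\end{proof}

\begin{cor}\label{cor:upper}
A shape with $N$ points in $h$ rows has $\delta(\lambda)\le4N\lceil\log(h+1)\rceil$. For all $k,m\ge1$ we have $\delta(R_{k,m})\le3(m-1)\,k\log k$.
\end{cor}

\begin{proof}
For the first claim, cut along a median nonempty row. Each of the two remaining pieces has at most $\lfloor h/2\rfloor$ nonempty rows. The recursion \eqref{eq:recursion} therefore has depth at most $\lceil\log(h+1)\rceil$, and each level costs at most $4N$.

For the second, induct on $k$, the case $k=1$ being trivial. Put $k_1=\lfloor k/2\rfloor$ and $k_2=k-k_1$, and cut along row $k_1$. The pieces are $R_{k_1,m}$ and a translate of $R_{k_2,m}$, and
\[
4|\lambda_<|+2|\lambda_\ge|=(4(k_1-1)+2k_2)(m-1)\le(3k-4)(m-1).
\]
The binary entropy function satisfies $H(\theta)\ge2\theta$ on $[0,\frac12]$, by concavity. Hence
\[
k\log k-k_1\log k_1-k_2\log k_2=kH(k_1/k)\ge2k_1\ge k-1 ,
\]
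and \eqref{eq:recursion} completes the induction.
\end{proof}

\begin{example}
Take $(k,n)=(3,6)$ and $r=2$. A triple $\{i_1,i_2,i_3\}$ has upper part $i_1i_2$ and lower part $i_2i_3$, and it passes through the gate $c_j$ when $i_2=j+2$. Consider the facet
\[
F=\{124,146,246,245\},
\]
where we omit the cyclic intervals. Here $|B_1|=1$, and at the second gate we have $A_2=\{14<24<34\}$ and $B_2=\{46<45\}$, with the chain
\[
(14,46)<(24,46)<(24,45)<(34,45).
\]
Thus $p=2$ and $q=1$. The three flips
\[
146\to256,\qquad246\to125,\qquad245\to356
\]
dismantle the chain and lead to $Z=\{124,125,256,356\}$. The first and third move a path to the right of the gate, and the second moves a path to the left. The two flips
\[
356\to245,\qquad256\to145
\]
restore the upper facet. We arrive at the split facet $F^*=\{124,125,145,245\}$.
\end{example}

\section{Short Encodings: The Lower Bound}\label{sec:lower}

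In this section we bound the growth of balls in $G(\lambda)$. The strategy is that of \cite{STT92}, and we carry it out with the normal form of Cartier and Foata \cite{CF} for partially commuting moves.

\begin{defn}
Two distinct bent paths of a facet $F$ \emph{interfere} in $F$ if their flips kiss. A set of bent paths of $F$ is \emph{independent} in $F$ if no two of its members interfere.
\end{defn}

\begin{lem}\label{lem:six}
Each bent path of a facet interferes with at most six others.
\end{lem}

\begin{proof}
By a \emph{fork} we mean the two edges that enter a point of $\lambda$, or the two edges that leave it. For a bent path $x\in F$, let $\Gamma(x)=\{e,e',f,f'\}$ be the set of four edges in Lemma \ref{lem:exchange}. It is the union of two forks, and $x$ is the mark of one edge in each of them.

We first show that $x$ and $y$ do not interfere if $\Gamma(x)\cap\Gamma(y)=\emptyset$. Let $F'$ be obtained from $F$ by flipping $y$ to $y'$. If $M_F(g)\ne M_{F'}(g)$, then $M_F(g)=y$ or $M_{F'}(g)=y'$. By Lemma \ref{lem:exchange}(2), applied to $F$ and to $F'$, this forces $g\in\Gamma(y)$. So the four edges of $\Gamma(x)$ have the same marks in $F'$ as in $F$. By part (2) again, the kissing subpath of $x$ in $F'$ is the one between $e$ and $f$, just as in $F$. By part (1), the flip of $x$ in $F'$ is again $x'$. Hence $x'$ does not kiss $y'$.

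Now suppose that $\Gamma(y)$ meets $\Gamma(x)$. Then $y$ is the mark of an edge in some fork that meets $\Gamma(x)$. Every edge lies in at most two forks, and each edge of $\Gamma(x)$ lies in one fork contained in $\Gamma(x)$. So the forks meeting $\Gamma(x)$ cover at most eight edges. Two of these edges have mark $x$, which leaves at most six choices for $y\ne x$.
\end{proof}

Let $S$ be independent in $F$. For $T\subseteq S$, let $T'$ be the set of flips in $F$ of the members of $T$, and put
\[
F^T=(F\setminus T)\cup T' .
\]
This collection is non-kissing. It has the same size as $F$, because $x$ is the only member of $F$ that $x'$ kisses. So the $F^T$ are $2^{|S|}$ distinct facets, which form a cube in $G(\lambda)$. In particular, $T'\cup(S\setminus T)$ is independent in $F^T$, and flipping its members in $F^T$ exchanges the same pairs $x,x'$.

\begin{prop}\label{prop:balls}
If $|\lambda|=N$, then at most $2^{N+7d}$ facets lie within distance $d$ of any given facet $F_0$.
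\end{prop}

\begin{proof}
Let $F$ be at distance $d_0\le d$ from $F_0$. Consider the sequences $F_0,F_1,\ldots,F_\ell=F$ in which $F_i=F_{i-1}^{S_i}$ for a nonempty set $S_i$ independent in $F_{i-1}$, and $\sum_i|S_i|=d_0$. A shortest path gives such a sequence. Choose one for which $(|S_1|,|S_2|,\ldots)$ is lexicographically greatest. Let $S_i'=F_i\setminus F_{i-1}$ be the set of new paths at step $i$, and let $K_i$ consist of $S'_i$ together with the paths that interfere in $F_i$ with a member of $S_i'$. By Lemma \ref{lem:six}, $|K_i|\le7|S_i|$.

We claim that $S_{i+1}\subseteq K_i$. Suppose that $y\in S_{i+1}\setminus K_i$. Then $S'_i\cup\{y\}$ is independent in $F_i$. The cube it spans shows that $S_i\cup\{y\}$ is independent in $F_{i-1}$, and that flipping it leads to $F_i^{\{y\}}$. The cube spanned by $S_{i+1}$ shows that $S_{i+1}\setminus\{y\}$ is independent in $F_i^{\{y\}}$, and that flipping it leads to $F_{i+1}$. So we may move $y$ from $S_{i+1}$ to $S_i$, discarding $S_{i+1}$ if it becomes empty. This contradicts our choice of sequence.

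Fix a total order on the paths of $\lambda$, and put $S_{\ell+1}=\emptyset$. Record $S_1$ as a subset of the bent paths of $F_0$, using $N$ bits. For $i=1,\ldots,\ell$, record $S_{i+1}$ as a subset of $K_i$, using $|K_i|$ bits. Pad with zeros to length $N+7d$. Since $K_i$ is determined by $F_0$ and $S_1,\ldots,S_i$, this word can be decoded from left to right, stopping at the first empty set. It therefore determines $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shapes}]
For each $v\in\lambda$, take the path that runs horizontally to $v$, turns, and then runs vertically. In any kiss, one of the two paths has a vertical step before a horizontal one. So these $N$ paths, with the straight ones, form a facet. The paths that run first vertically and then horizontally form a second facet, which has no bent path in common with the first. Hence $\delta(\lambda)\ge N$. The upper bound in (1) is Corollary \ref{cor:upper}. Part (2) is Proposition \ref{prop:balls}, which gives $\log\Phi(\lambda)\le N+7\delta(\lambda)\le8\delta(\lambda)$.
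\end{proof}

\begin{lem}\label{lem:count}
For $1\le k\le m$ we have $\Phi(R_{k,m})\ge(k/\mathrm e)^{km}$.
\end{lem}

\begin{proof}
The hook lengths of a $k\times m$ rectangle have average $(k+m)/2\le m$, so their product is at most $m^{km}$. Since $(km)!\ge(km/\mathrm e)^{km}$, the claim follows from the hook length formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $m=n-k\ge k$. The upper bound follows from Corollary \ref{cor:upper}. By Theorem \ref{thm:shapes}(1) we have $km\le4(k-1)(m-1)\le4\delta_{k,n}$. Lemma \ref{lem:count} and Theorem \ref{thm:shapes}(2) then give
\[
km\log k\ \le\ \log\Phi(R_{k,m})+km\log\mathrm e\ \le\ (8+4\log\mathrm e)\,\delta_{k,n}\ \le\ 14\,\delta_{k,n}.\qedhere
\]
\end{proof}

\begin{rem}
For large $k$, a distance of this order is typical. Let $N=(k-1)(m-1)$ and fix any facet of $\NC_{k,n}$. By Proposition \ref{prop:balls} and Lemma \ref{lem:count}, all but a fraction $2^{-N}$ of the facets lie at distance at least $\frac17\bigl(km\log(k/\mathrm e)-2N\bigr)$ from it.
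\end{rem}

\section{Young Diagrams}\label{sec:young}

In this section we combine cuts along rows with cuts along columns. Throughout, $\lambda$ is a Young diagram with $N\ge1$ points.

\begin{lem}\label{lem:youngupper}
We have $\delta(\lambda)\le16\,W(\lambda)$.
\end{lem}

\begin{proof}
Form a binary search tree on the positive integers as follows. The root is $1$, and the right child of $2^t$ is $2^{t+1}$. The left subtree of $2^{t+1}$ is the complete binary search tree on the $2^t-1$ integers strictly between $2^t$ and $2^{t+1}$. If the root has depth $1$, then $i$ has depth at most $2+2\log i$.

We cut $\lambda$ in rounds. In round $d$, first remove the rows whose index has depth $d$, and then the columns whose index has depth $d$. Two integers of equal depth are separated by one of smaller depth. So at each of these two stages, every current piece is cut along at most one line. By \eqref{eq:recursion}, the cost of a stage is at most $4$ for each point still present. The point $(i,j)$ is removed after at most $2+2\log\min(i,j)$ rounds, so it contributes at most $16(1+\log\min(i,j))$ in total.
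\end{proof}

\begin{lem}\label{lem:younglower}
We have $W(\lambda)\le8N+36\log\Phi(\lambda)$.
\end{lem}

\begin{proof}
After transposing if necessary, the points with $i\le j$ contribute at least half of $W(\lambda)$. Put $m_t=\lambda_{2^{t+1}}$ and $T=\{t\ge2: m_t\ge2^{t+1}\}$. The points with $i<8$ contribute at most $4$ each. For $t\ge2$, a point with $i\le j$ and $2^{t+1}\le i<2^{t+2}$ can exist only if $t\in T$. There are at most $2^{t+1}m_t$ such points, and each contributes at most $t+3$. Hence
\[
W(\lambda)\le8N+4\sum_{t\in T}2^tm_t(t+3).
\]

Now cut along all rows whose index is a power of $2$. For each $t\in T$, cut the piece between rows $2^t$ and $2^{t+1}$ along column $m_t$. The part to the left of this column is a translate of $R_{2^t,m_t}$. By \eqref{eq:product} and Lemma \ref{lem:count},
\[
\log\Phi(\lambda)\ge\sum_{t\in T}2^tm_t(t-\log\mathrm e).
\]
Finally, $t+3\le9(t-\log\mathrm e)$ for all $t\ge2$.
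\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:young}]
By Lemma \ref{lem:six}, any facet contains an independent set of size at least $N/7$. This set spans a cube, so $N\le7\log\Phi(\lambda)$. Lemma \ref{lem:younglower} now gives $W(\lambda)\le92\log\Phi(\lambda)$. Together with Theorem \ref{thm:shapes}(2) and Lemma \ref{lem:youngupper}, we obtain
\[
\tfrac1{92}\,W(\lambda)\ \le\ \log\Phi(\lambda)\ \le\ 8\,\delta(\lambda)\ \le\ 128\,W(\lambda).\qedhere
\]
\end{proof}

We have not tried to optimize the constants, and our methods leave two questions open.

\begin{question}
Does $\delta_{k,2k}/(k^2\log k)$ converge as $k\to\infty$, and if so, to what limit?
\end{question}

\begin{question}
Is there an absolute constant $C$ such that $\delta(\lambda)\le C\log\Phi(\lambda)$ for every shape $\lambda$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} K. Adiprasito and B. Benedetti, \emph{The Hirsch conjecture holds for normal flag complexes}, Math. Oper. Res. 39 (2014), 1340--1348.

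\bibitem{BW} A. Balitskiy and J. Wellman, \emph{Flip cycles in plabic graphs}, Selecta Math. 26 (2020); arXiv:1902.01530.

\bibitem{CPV} J. Cardinal, L. Pournin and M. Valencia-Pabon, \emph{Diameter estimates for graph associahedra}, arXiv:2106.16130.

\bibitem{CF} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{CP} C. Ceballos and V. Pilaud, \emph{The diameter of type $D$ associahedra and the non-leaving-face property}, European J. Combin. 51 (2016), 109--124.

\bibitem{DKK} V. Danilov, A. Karzanov and G. Koshevoy, \emph{Coherent fans in the space of flows in framed graphs}, Proceedings of FPSAC 2012, Discrete Math. Theor. Comput. Sci. Proc. AR (2012), 481--490.

\bibitem{Early} N. Early, \emph{Planarity in generalized scattering amplitudes: PK polytope, generalized root systems and worldsheet associahedra}, arXiv:2106.07142.

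\bibitem{GPW} P. Galashin, A. Postnikov and L. Williams, \emph{Higher secondary polytopes and regular plabic graphs}, arXiv:1909.05435.

\bibitem{McC} T. McConville, \emph{Lattice structure of Grid-Tamari orders}, J. Combin. Theory Ser. A 148 (2017), 27--56; arXiv:1504.05213.

\bibitem{MMS} K. M\'esz\'aros, A. H. Morales and J. Striker, \emph{On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope}, Discrete Comput. Geom. 62 (2019), 128--163.

\bibitem{OPS} S. Oh, A. Postnikov and D. E. Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. 110 (2015), 721--754.

\bibitem{PPP} Y. Palu, V. Pilaud and P.-G. Plamondon, \emph{Non-kissing complexes and tau-tilting for gentle algebras}, Mem. Amer. Math. Soc. 274 (2021); arXiv:1707.07574.

\bibitem{PPS} T. K. Petersen, P. Pylyavskyy and D. E. Speyer, \emph{A non-crossing standard monomial theory}, J. Algebra 324 (2010), 951--969.

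\bibitem{Pournin} L. Pournin, \emph{The diameter of associahedra}, Adv. Math. 259 (2014), 13--42.

\bibitem{SSW} F. Santos, C. Stump and V. Welker, \emph{Noncrossing sets and a Grassmann associahedron}, Forum Math. Sigma 5 (2017), e5; arXiv:1403.8133.

\bibitem{STT88} D. D. Sleator, R. E. Tarjan and W. P. Thurston, \emph{Rotation distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. 1 (1988), 647--681.

\bibitem{STT92} D. D. Sleator, R. E. Tarjan and W. P. Thurston, \emph{Short encodings of evolving structures}, SIAM J. Discrete Math. 5 (1992), 428--450.

\end{thebibliography}

\end{document}
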